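# Maximum likelihood: extracting hidden variables from any degree distribution in nearly optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maximum Likelihood (ML) principle determines the hidden variables of a network through a system of coupled nonlinear equations. We give a condition on the degrees that makes these equations solvable for a broad class of connection probabilities. We then classify the monotone models that are unbiased, and find that only the logistic one always reproduces the degrees. Our main result is that, for this model, the equations can be solved in nearly optimal time whenever a solution exists. For $N$ vertices with $K$ distinct degrees, all hidden variables are obtained to relative accuracy $\epsilon$ in $K\,[\log(N/\epsilon)]^{O(1)}$ operations. To our knowledge, previous guarantees valid for every degree distribution were at least quadratic in $K$. Our bound holds even when the hidden variables span exponentially large ratios.

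---

Hidden-variable models assign a number to each vertex and link pairs of vertices independently, with a probability that depends on these numbers. Garlaschelli and Loffredo [1] showed that the ML principle determines the hidden variables from the topology. They found that exponential models are *unbiased*, meaning that the ML fit reproduces the reference properties. For the logistic model they reduced the ML condition to one equation per distinct degree, and they left open when such equations can be solved.

For the logistic model, now called the $\beta$-model, much has since been learned about the existence and statistical accuracy of the solution [2–5]. Less is known about obtaining it. The fixed-point iteration of [2] converges geometrically, but at a rate that depends on the size of the unknown solution. Practical solvers are compared numerically in [6], and an alternating scheme for the bipartite analogue is analysed in [7]. General methods give polynomial time for maximum-entropy distributions [8], and time almost linear in the number of arcs for convex-cost flows [9]. Here, however, there is an arc for each of the $K^2$ pairs of degrees. Box-constrained Newton methods [10] need a number of iterations that grows with the range of the log-parameters, and we shall see that this range can be of order $K$.

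We address three problems, in order of difficulty. First, we ask when the ML equations of a general model have a solution, and extend the known logistic criterion to a sufficient condition for non-additive models. Second, we ask which models are unbiased. We prove a converse to the result of [1], which singles out the logistic model. The third problem, and the main one, is to solve the equations of that model. We construct a deterministic iteration whose convergence rate does not depend on the shape of the degree distribution, and whose total cost is linear in $K$ up to logarithmic factors. Since $K$ numbers must be written down, only those factors can be improved.

Consider a simple undirected graph with $N\ge3$ vertices, $L$ links, adjacency matrix $a_{ij}$ and degrees $k_i$. Let $p(x,x')\in(0,1)$ be a smooth symmetric function of two real variables, and set $p_{ij}=p(x_i,x_j)$. Write $\ell=\log[p/(1-p)]$, and let $\ell_1$ be its derivative in the first argument. The log-likelihood $\lambda$ is stationary when

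$$\sum_{j\ne i}(a_{ij}-p_{ij})\,\ell_1(x_i,x_j)=0\qquad\forall i. \tag{1}$$

The logistic model has $p_{ij}=\sigma(\theta_i+\theta_j)$ with $\sigma(t)=1/(1+e^{-t})$, and the hidden variables of [1] are $e^{\theta_i}$. If $P(k)$ vertices have degree $k$, eq. (1) becomes

$$k=\sum_{k'}P(k')\,\sigma(\theta_k+\theta_{k'})-\sigma(2\theta_k). \tag{2}$$

For the first problem, assume that $p\to1$ when one argument tends to $+\infty$ and the other stays bounded below. Assume likewise that $p\to0$ when one tends to $-\infty$ and the other stays bounded above. For disjoint vertex sets $S,S'$ define

$$h(S,S')=\sum_{i\in S}\ \sum_{j\notin S',\,j\ne i}(1-a_{ij})+\sum_{i\in S'}\ \sum_{j\notin S,\,j\ne i}a_{ij}
=|S|(N-1-|S'|)-\sum_{i\in S}k_i+\sum_{i\in S'}k_i ,$$

and consider the strict Erdős–Gallai condition [11]

$$h(S,S')>0\quad\text{whenever }S\cup S'\neq\emptyset. \tag{3}$$

Take a sequence along which $\lambda$ tends to its supremum and every $x_i$ converges in $[-\infty,+\infty]$. Let $S$ and $S'$ be the vertices with limits $+\infty$ and $-\infty$. Since $\lambda$ stays bounded below, pairs with $p_{ij}\to1$ are linked and pairs with $p_{ij}\to0$ are not. Hence $h(S,S')=0$. Under (3) both sets must be empty, so the maximum is attained and eq. (1) has a solution.

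Conversely, let $p=\Phi(x+x')$ with $\Phi'>0$, and suppose that (3) fails for $S,S'$. Raising $S$ and lowering $S'$ at unit speed increases only probabilities of linked pairs, and decreases only those of unlinked pairs. At least one probability changes, so $\lambda$ has positive derivative everywhere in this direction and eq. (1) has no solution.

Thus (3) is sufficient for every such $p$, and necessary for the additive ones. The additive case is the classical separation criterion [12], specialized to the $\beta$-model in [3,4]. We do not claim necessity for non-additive models.

For the second problem we drop the limiting conditions and assume only $\ell_1>0$. Changing variable to $\theta=\ell(x,x)/2$, we have $\ell(\theta,\theta)=2\theta$ and $\ell_1(\theta,\theta)=1$. We ask when every solution of eq. (1), on every graph, reproduces $L$ or reproduces the degrees.

Take two groups of $m$ vertices, with $m$ even, in which each vertex of group $a$ has $q_{ab}(m-\delta_{ab})$ neighbours in group $b$. Such graphs exist for all integer choices of these numbers within their ranges, with $q_{12}=q_{21}$. For hidden variables constant on groups, eq. (1) reads

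$$\sum_{b=1}^2(1-\delta_{ab}/m)\,(q_{ab}-p_{ab})\,\ell_1(\theta_a,\theta_b)=0,\qquad a=1,2 .$$

Fix any $\theta_1,\theta_2$. At $1/m=0$ and $q_{ab}=p_{ab}$, the Jacobian has the quadratic form

$$-\tfrac12\sum_{a,b}p_{ab}(1-p_{ab})\,[\ell_1(\theta_a,\theta_b)\xi_a+\ell_1(\theta_b,\theta_a)\xi_b]^2,$$

which is negative definite because of the terms $a=b$. Nearby there is therefore a locally unique solution, continuous in $(q,1/m)$. The realizable $q$ become dense as $m\to\infty$. A matching condition that holds on all graphs must then hold at $1/m=0$ for all nearby $q$.

For small $r\ne0$, choose

$$q_{12}=p_{12}+r,\qquad q_{11}=p_{11}-r\ell_1(\theta_1,\theta_2),\qquad q_{22}=p_{22}-r\ell_1(\theta_2,\theta_1).$$

The solution is still $(\theta_1,\theta_2)$. Matching $L$ requires $\sum_{a,b}(q_{ab}-p_{ab})=0$, that is, $\ell_1(\theta_1,\theta_2)+\ell_1(\theta_2,\theta_1)=2$. Integrating gives

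$$\ell(\theta,\theta')=\theta+\theta'+\gamma(\theta-\theta'),\qquad \gamma\text{ even},\quad\gamma(0)=0. \tag{4}$$

Conversely, under (4), summing eq. (1) over $i$ gives $\langle L\rangle=L$. Matching the degrees requires $\ell_1\equiv1$, that is, $\gamma=0$, which is also sufficient.

We have obtained a complete classification: *a monotone model is unbiased for the number of links if and only if it has the form (4), and unbiased for the degrees if and only if it is logistic.* For instance, $\gamma=\log\cosh$ is unbiased for $L$ but not for the degrees. The logistic model has long been characterized through sufficiency of the degrees [13]. Here we assumed only a property of the fitted values.

We now come to the third problem. The input is the list of the $K$ observed degrees with their multiplicities. We order the vertices so that $k_1\ge\dots\ge k_N$, and call a set of all vertices of one degree a *class*. We assume (3), so that $1\le k_i\le N-2$. Since $\lambda$ is strictly concave, the solution $\theta^*$ is unique and constant on classes. Arithmetic operations, comparisons, integer parts and exponentials of real numbers have unit cost.

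Fix $0<\epsilon<1/2$ and let $T=\lceil C_0\log(N/\epsilon)\rceil$, where $C_0$ is a large absolute constant. Below, $C$ denotes absolute constants that may change from line to line. We write $X\lesssim Y$ for $X\le T^CY$, and $\omega$ for any error with $|\omega|\lesssim N^Ce^{-T/2}$.

Our iteration borrows the idea of bounded second-order steps from [10], the use of trees to measure residuals from [14], and fast summation from [15]. The new ingredient is a comparison argument showing that half of the remaining error can always be removed by a displacement that is *locally* small, however far away the solution is.

Give each vertex two points on the real line, a red point $u_i$ and a blue point $v_i$. All configurations $y=(u,v)$ and all displacements will be constant on classes. With $t_{ij}=u_i-v_j$, define

$$f(y)=\sum_{i\ne j}\left[\log(1+e^{t_{ij}})-a_{ij}t_{ij}\right].$$

This function depends on the graph only through its degrees. It is convex, nonnegative and invariant under $(u,v)\to(-v,-u)$, and $f(\theta,-\theta)=-2\lambda(\theta)$. Hence $\theta=(u-v)/2$ satisfies $-2\lambda(\theta)\le f(y)$, and $y^*=(\theta^*,-\theta^*)$ minimizes $f$. Because $\nabla f(y^*)=0$,

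$$\Delta(y)\equiv f(y)-f(y^*)=\sum_{i\ne j}D(t^*_{ij},t_{ij}), \tag{5}$$

where $D(t^*,t)$ is the relative entropy of a Bernoulli variable of mean $\sigma(t^*)$ with respect to one of mean $\sigma(t)$.

We call $y$ *admissible* if:

(i) $u_i$ is nonincreasing and $v_i$ is nondecreasing in $i$;

(ii) $u_{k_j+2}-T\le v_j\le u_{k_j}+T$ for every $j$;

(iii) consecutive points on the line, regardless of colour, are at most $T$ apart.

Any configuration can be made admissible while increasing $f$ by at most $\omega$. To obtain (i), note that if $k_i>k_l$ and $u_i\le u_l$, then

$$\frac{\partial f}{\partial u_i}-\frac{\partial f}{\partial u_l}\le\sigma(t_{il})-\sigma(t_{li})-(k_i-k_l)<0 .$$

Repeatedly replacing adjacent blocks of classes that are out of order by their weighted mean [16] therefore lowers $f$. The same holds for $v$ by symmetry.

To obtain (ii), move each $v_j$ to the nearest point of its allowed interval. Above that interval, $\sum_{i\ne j}\sigma(t_{ij})\le k_j-1+Ne^{-T}<k_j$. Below it, the sum is at least $k_j+1-Ne^{-T}>k_j$. So this move also lowers $f$. It preserves (i), since the endpoints are nondecreasing in $j$.

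To obtain (iii), shrink every gap longer than $T$ to length $T$. This applies a nondecreasing 1-Lipschitz map to the line, so (i) and (ii) survive. The derivative of $f$ with respect to the length $d$ of a gap is a sum, over pairs that span it, of terms $\sigma(t_{ij})-a_{ij}$ with $t_{ij}\ge d$ and terms $a_{ij}-\sigma(t_{ij})$ with $t_{ij}\le-d$. It is thus at least $-N^2e^{-d}$, and each gap costs at most $N^2e^{-T}$.

This *repair* takes $O(K\log K)$ operations and leaves all points in an interval of length $2KT$. Note that $y^*$ satisfies (i) and (ii), since otherwise $f(y^*)$ could be lowered.

We next establish the comparison. For every admissible $y$ we construct $y'$ such that, for all points $a,b$ of either colour,

$$\Delta(y')\le\tfrac12\Delta(y)+\omega,\qquad |y'_a-y'_b|\lesssim1+|y_a-y_b| . \tag{6}$$

This configuration serves only in the analysis.

Group the red points into *bins* according to $\lfloor u_i\rfloor$. By (i), a bin is an interval of indices. In each bin, mark the members whose rank from either end is $\lceil(17/16)^n\rceil$ for some integer $n\ge0$. A bin has $O(\log N)$ marks, including its first and last members. Between successive marked ranks $\rho<\rho'$ of one sequence there are fewer than $\rho/16$ members. Hence a maximal unmarked run of $r$ members has at least $16r$ members of its bin before it, and at least $16r$ after it.

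Let $G$ be a continuous function with slope $1$ within distance $2T$ of the values $u_i^*$ of marked indices, and slope $0$ elsewhere. Set $y'_a=G(y^*_a)$. For each maximal flat interval $F$ of $G$, let $F^+$ be $F$ extended by $T$ on each side. These extended intervals are disjoint, and lie at distance at least $T$ from every marked value. Let $r_F$ and $b_F$ count the red and blue points of $y^*$ in $F^+$.

Since $t'_{ij}$ lies between $0$ and $t^*_{ij}$, we have $D(t^*_{ij},t'_{ij})\le\log(1+e^{-|t'_{ij}|})$. This term of (5) vanishes unless the segment between $u_i^*$ and $v_j^*$ meets some $F$. If it does, and one endpoint is outside $F^+$, then $|t'_{ij}|\ge T$. Therefore

$$\Delta(y')\le\sum_F r_Fb_F+\omega .$$

On the other hand, suppose $r_F\ge1$. The red points in $F^+$ are consecutive and unmarked, so they belong to one maximal unmarked run of one bin. For each blue point $j$ in $F^+$, this bin therefore contains $16r_F$ indices with $t^*_{ij}\ge T$, and $16r_F$ with $t^*_{ij}\le-T$. Across the bin, $t_{ij}$ varies by less than $1$, so its values are either all at most $1$ or all positive. In the first case the first group has $D\ge1/4$, and in the second case the second group does. Discarding $i=j$ leaves at least $8r_F$ such terms for each $j$. As the $F^+$ are disjoint,

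$$\Delta(y)\ge2\sum_Fr_Fb_F ,$$

which proves the first part of (6).

For the second part, consecutive red points of $y'$ are at most $4T$ apart, and so are consecutive marked ones. The members of a bin thus span a length $O(T^2)$ in $y'$. Associate with each point $a$ an index $i(a)$, namely its own index if it is red, and $k_j+1$ if it is the blue point of $j$. Property (ii) passes from $y^*$ to $y'$, so $|y'_a-u'_{i(a)}|\le5T$. If $i(a)<i(b)$, then (i) and (ii) for $y$ place all red points with indices strictly between them in $[y_b-T,y_a+T]$. These occupy at most $|y_a-y_b|+2T+2$ bins, and (6) follows.

To exploit (6) we need a local model of $f$. Call a displacement $\phi$ *slow* if $|\phi_a-\phi_b|\le1+|y_a-y_b|$ for all points $a,b$. Let $\phi_{ij}$ be the change it produces in $t_{ij}$, and put

$$Q(\phi)=\sum_{i\ne j}e^{-|t_{ij}|}\phi_{ij}^2 .$$

For slow $\phi$, the pairs with $|t_{ij}|>T$ contribute only $\omega$, even if multiplied by $3+|t_{ij}|$. If $T\phi$ is slow, then $|\phi_{ij}|\le2$ when $|t_{ij}|\le T$, and $|\phi_{ij}|\le|t_{ij}|/2$ otherwise. Since $e^{-|t|}/4\le\sigma'(t)\le e^{-|t|}$, Taylor's formula then gives

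$$C^{-1}Q(\phi)-\omega\ \le\ f(y+\phi)-f(y)-\nabla f\cdot\phi\ \le\ CQ(\phi)+\omega . \tag{7}$$

We now replace the dense form $Q$ by a tree with positive weights $c_e$. Its leaves include the $2K$ class points. A function on its nodes is described, up to an irrelevant constant, by its increments $z_e$ along the edges, oriented away from a root. The tree will have two properties.

(A) If all $|z_e|\le1$, the resulting displacement $\phi$ is slow after division by $T^C$, and $Q(\phi)\lesssim\sum_ec_ez_e^2+\omega$.

(B) Every slow $\psi$ extends to the tree with $|z_e|\lesssim1$ and $\sum_ec_ez_e^2\lesssim Q(\psi)+\omega$.

The absence of the terms $i=j$ from $Q$ needs some care. By (i), $t_{ii}$ is nonincreasing in $i$. Let $i_0$ be the number of indices with $t_{ii}\ge0$. Call a vertex *exceptional* if it is alone in its class and $i_0-1\le i\le i_0+2$. There are at most four such vertices.

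The missing terms of all other vertices sum to at most $CQ$. Indeed, for $i\le i_0-2$ we have

$$\phi_{ii}=\phi_{i,i+1}-\phi_{i+2,i+1}+\phi_{i+2,i},$$

and the three corresponding values of $t$ lie in $[0,t_{ii}]$. For $i\ge i_0+3$ we use $i-1$ and $i-2$ in the same way. For a remaining vertex with a classmate $i'$, the term $(i,i)$ equals the term $(i,i')$. Each pair is used a bounded number of times.

Each point of an exceptional vertex forms an *exceptional cell* by itself. The other points are grouped into *regular cells* by colour and integer part. A cell $I$ has $|I|$ points and integer part $n_I$. For a red cell $I$ and a blue cell $J$, let

$$w_{IJ}=|I||J|\,e^{-|n_I-n_J|},$$

except that $w_{IJ}=0$ for the two cells of one exceptional vertex. Let $\psi_I$ and $V_I$ be the mean and variance of $\psi$ over the points of $I$. Expanding the squares, and using the bound on the missing terms, we get

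$$\sum_{I,J}w_{IJ}\left[V_I+V_J+(\psi_I-\psi_J)^2\right]\le CQ(\psi). \tag{8}$$

For each integer $n$ between the smallest and largest $n_I$, define sums over the regular red and blue cells,

$$R_n=\sum_I|I|e^{-|n_I-n|},\qquad B_n=\sum_J|J|e^{-|n_J-n|}.$$

Form a graph $\Gamma$ whose nodes are the class points, the cells and these integers. Call two cells of opposite colour *near* if their integer parts differ by at most $T+1$. There are four kinds of edges.

1. Each class point of multiplicity $P$ is joined to its cell $I$. The weight is $P/|I|$ times the sum of $w$ between $I$ and its near cells.
2. Each cell $I$ is joined to $n_I$. The weight is $|I|B_{n_I}$ if $I$ is regular and red, $|I|R_{n_I}$ if it is regular and blue, and $0$ if it is exceptional.
3. Each $n$ is joined to $n+1$, with weight $R_nB_n$.
4. Near cells $I,J$, at least one of which is exceptional, are joined with weight $w_{IJ}$.

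We add $e^{-T}$ to every weight, and take as our tree a maximum-weight spanning tree of $\Gamma$.

The first three kinds of edges already form a tree. There are $O(T)$ edges of the fourth kind, each closing a cycle of length $O(T)$ in it, so only $O(T^2)$ edges of $\Gamma$ lie on cycles. Every discarded edge is therefore spanned by a path of $O(T^2)$ retained edges, each of at least its weight. By the Cauchy–Schwarz inequality, the weighted sum of squared increments on $\Gamma$ is $\lesssim$ that on the spanning tree. The same is true of the largest increment. It thus suffices to prove (A) and (B) on $\Gamma$.

For (A), any two points are joined in $\Gamma$ by at most $|y_a-y_b|+5$ edges, which gives slowness. Now route each pair $i\ne j$ with $|t_{ij}|\le T$ from its two class points to their cells. Join the cells by the fourth kind of edge if one is exceptional, and through the integers otherwise. Each route has $O(T)$ edges, and we claim that the total weight $e^{-|t_{ij}|}$ routed through an edge is at most $C$ times the weight of that edge.

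For edges of kinds 1, 2 and 4 this is immediate from the definitions. For the edge $(n,n+1)$, it follows from

$$e^{-|n_I-n_J|}=e^{-|n_I-n|}\,e^{-|n_J-n|},$$

which holds whenever $n$ lies between $n_I$ and $n_J$. The Cauchy–Schwarz inequality along each route now proves (A).

For (B), give each cell its mean $\psi_I$. If $B_n\ge e^{-T}$, give the node $n$ the value

$$m_n=\frac1{B_n}\sum_J|J|e^{-|n_J-n|}\psi_J ,$$

where the sum runs over regular blue cells. Otherwise let $m_n$ be the value of $\psi$ at a point nearest to $n$. By (iii), that point is within $T$ of $n$. In the first case, cells farther than $3T$ from $n$ have exponentially small relative weight. So in both cases $m_n$ is within $O(T)$ of $\psi$ at the nearest point, and all increments on $\Gamma$ are $O(T)$.

It follows that the added weights $e^{-T}$ contribute only $\omega$ to the energy. So do the edges at nodes with $B_n<e^{-T}$, because such a node has no regular blue cell, and $B_{n\pm1}\le eB_n$. Edges of kinds 1 and 4 are bounded by (8). At every other node $n$, summing over regular cells, we have the identity

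$$\begin{aligned}E_n&\equiv\sum_{I,J}|I||J|e^{-|n_I-n|-|n_J-n|}(\psi_I-\psi_J)^2\\
&=B_n\sum_I|I|e^{-|n_I-n|}(\psi_I-m_n)^2+R_n\sum_J|J|e^{-|n_J-n|}(\psi_J-m_n)^2 .\end{aligned}$$

The energies of the edges of kind 2 at $n$ are terms of the last line. If $B_{n+1}\ge e^{-T}$ as well, the normalized weights defining $m_{n+1}$ are at most $e^2$ times those defining $m_n$. Jensen's inequality then gives $R_nB_n(m_{n+1}-m_n)^2\le e^2E_n$. Finally,

$$\sum_ne^{-|n_I-n|-|n_J-n|}\le(2+|n_I-n_J|)\,e^{-|n_I-n_J|},$$

so (8) yields $\sum_nE_n\lesssim Q(\psi)+\omega$. This proves (B).

We can now state the iteration. Start from $y=0$, which is admissible. In each round, build the tree. For each edge $e$, compute the sum $g_e$ of the partial derivatives of $f$ over all points beyond $e$, so that $\nabla f\cdot\phi=\sum_eg_ez_e$. Apply the displacement with increments

$$z_e=-\eta\,\operatorname{sgn}(g_e)\min\{1,|g_e|/c_e\}, \tag{9}$$

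and then repair the configuration. Here $\eta=T^{-C_1}$, with $C_1$ a sufficiently large absolute constant.

To measure the progress, put $H=\sum_e\min\{|g_e|,\,g_e^2/c_e\}$. The displacement (9) has $\nabla f\cdot\phi=-\eta H$ and $\sum_ec_ez_e^2\le\eta^2H$. By (A) and (7), for $C_1$ large,

$$f(y+\phi)\le f(y)-\eta H+T^C\eta^2H+\omega\le f(y)-\tfrac12\eta H+\omega . \tag{10}$$

To bound $H$ from below, take $\chi=\mu(y'-y)$. By (6) and (B), we can choose $\mu=T^{-C}$ so that $T\chi$ is slow and $\chi$ extends to the tree with all $|z_e|\le1$. Convexity and (6) give

$$f(y+\chi)\le f(y)-\tfrac12\mu\Delta(y)+\omega .$$

By (7) and (B), there is $M$ with $1\le M\lesssim1$ such that

$$f(y+\chi)\ge f(y)+\sum_e\left(g_ez_e+c_ez_e^2/M\right)-\omega\ge f(y)-MH-\omega .$$

The last step holds because each summand is at least $-|g_e|$ and at least $-Mg_e^2/(4c_e)$. Hence $\Delta(y)\lesssim H+\omega$. Together with (10), this shows that every round achieves

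$$\Delta(y_{\rm new})\le(1-T^{-C})\,\Delta(y)+\omega . \tag{11}$$

Since $\Delta(0)\le N^2\log2$, after $T^{C+1}$ rounds we have $\Delta\le\omega$.

Each round costs $\lesssim K$ operations. The graph $\Gamma$ has $O(KT)$ edges, and $R_n,B_n$ are obtained by one sweep in each direction. The $g_e$ follow from the gradient by one pass through the tree. They are needed only to within $\omega$, which changes the inequalities above only by $\omega$.

For the gradient we must evaluate $\sum_j\sigma(u_i-v_j)$ for each class, and the analogous blue sums. Bin the blue points by integer part. Bins farther than $T+1$ from $u_i$ contribute $0$ or their size, up to $\omega$, and are handled by cumulative sums. In each of the other $O(T)$ bins, expand $\sigma$ about the centre of the bin. Because $|\sigma|\le1$ in the strip $|\operatorname{Im}t|\le\pi/2$, the term of order $n$ is at most $\pi^{-n}$, so $T$ terms suffice. The moments of each bin are computed once, and the Taylor coefficients follow from $\sigma'=\sigma(1-\sigma)$ in $O(T^2)$ operations. The whole gradient thus costs $O(KT^3)$.

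It remains to convert a small $\Delta$ into accurate hidden variables. Let $c$ be a level inside the range of $y^*$ that is not one of its points. Summing over $i\ne j$,

$$\sum_{u_i^*>c>v_j^*}(1-p_{ij}^*)+\sum_{v_j^*>c>u_i^*}p^*_{ij}
=\#\{(i,j):u_i^*>c>v_j^*\}-\sum_{u_i^*>c}k_i+\sum_{v_j^*>c}k_j .$$

The right side is an integer. The left side is positive, because for $N\ge3$ the pairs $i\ne j$ connect all $2N$ points. So it is at least $1$, and some pair spanning $c$ has $|t^*_{ij}|\le\tau\equiv2\log N$. Every level in the range is thus within $\tau$ of points of both colours, and no gap exceeds $\tau$.

Consequently the three smallest values of $|\theta_i^*|$ are at most $3\tau$. Every other vertex $i$ has a partner $j$, earlier in the order of $|\theta^*|$, with $|\theta_i^*+\theta_j^*|\le6\tau$. If $|\theta_i^*|\le3\tau$, take one of those three. Otherwise, take a point within $\tau$ of the level $|\theta^*_i|-2\tau$, of the colour opposite to that of the point of $i$ at $|\theta_i^*|$.

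Let $\theta=(u-v)/2$ be the output and $\delta=\theta-\theta^*$. We have $\Delta(\theta,-\theta)\le\Delta(y)$, and Taylor's formula gives

$$D(t,t+s)\ge C^{-1}e^{-|t|}\min\{s^2,1\}.$$

Once $\Delta\le N^{-C}$, eq. (5) therefore implies $|\delta_i+\delta_j|\le N^C\sqrt\Delta$ for all partner pairs, and for the three pairs among the first three vertices. This triangle bounds its own three values of $\delta$, and induction along the partners gives $\max_i|\delta_i|\le N^C\sqrt\Delta$. For $C_0$ large, this is at most $\epsilon$.

We have thus proved our main result: *for every degree distribution for which eq. (2) has a solution, the iteration (9) with repair returns $\theta$ with $\max_i|\theta_i-\theta_i^*|\le\epsilon$ in at most $K\,[C\log(N/\epsilon)]^C$ operations, where $C$ is an absolute constant.* The $K$ distinct positive degrees sum to at most $2L$, so $K<2\sqrt L$. Given $P(k)$, the cost is therefore at most the square root of the number of links, up to logarithmic factors.

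The iteration remains useful when (3) fails, provided $1\le k_i\le N-2$. Replace $a_{ij}$ by $(1-\rho)a_{ij}+\rho/2$ in $f$. The modified function has a minimizer $(\theta^*,-\theta^*)$, which is ordered like the degrees and satisfies (ii) for small $\rho>0$. The comparison argument applies to it, with bounds independent of $\rho$. Its minimum value is concave and upper semicontinuous in $\rho\in[0,1]$, hence continuous. Taking $\rho$ small gives (6), and so (11), with $\Delta=f-\inf f$. The same number of operations then brings $\lambda$ within $\epsilon$ of its supremum.

An example shows why the comparison (6) is needed. For even $N$, link distinct $i,j$ when $i+j\le N+1$, and then replace the link $(1,2)$ by $(N,2)$. The degrees remain ordered, and $K=N-3$. For given sizes, $h$ is smallest when $S$ consists of the first vertices and $S'$ of the last. If neither set contains all vertices, the replacement raises $h$ by one for each nonempty set. If one does, $h$ is $2L$ or $N(N-1)-2L$. So (3) holds. When $|S|=|S'|=s\le N/2$, the original graph has $h=0$ and the new one has $h=2$.

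Since $h$ depends only on the degrees, the same value results when $p^*_{ij}$ replaces $a_{ij}$ in its definition. For $5\le s\le N/2-4$, the nine pairs in $\{s-2,s-1,s\}\times\{N-s-2,N-s-1,N-s\}$ thus have $\sum(1-p_{ij}^*)\le2$. Likewise, the nine pairs in $\{s+1,s+2,s+3\}\times\{N-s+1,N-s+2,N-s+3\}$ have $\sum p^*_{ij}\le2$. By monotonicity,

$$\theta^*_{s-2}+\theta^*_{N-s-2}\ge\log\tfrac72,\qquad\theta^*_{s+3}+\theta^*_{N-s+3}\le-\log\tfrac72 .$$

Subtracting, and summing over multiples of five, gives $\theta_1^*-\theta_N^*=\Omega(K)$. The hidden variables therefore span a ratio exponential in $K$.

Starting from $\theta=0$, any method that moves each coordinate by a bounded amount per step needs $\Omega(K)$ steps on this graph. The fixed-point map of [2] is nonexpansive in the maximum norm, as shown there, and its first step from $\theta=0$ has size at most $\log N$. It therefore needs $\Omega(K/\log K)$ steps. Both approaches require $\Omega(K^2/\log K)$ operations even with fast summation. The step (9) avoids this obstruction because its increments accumulate along the tree, so that a single round can stretch the entire configuration.

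We have given a general sufficient condition for the ML equations of hidden-variable models to be solvable, and classified the monotone models that reproduce the number of links or the degrees. For the only model that reproduces the degrees, we have shown that the hidden variables can be extracted in time nearly linear in the number of distinct degrees, whatever their distribution. This is a worst-case bound on real-number operations. We have not optimized the power of the logarithm or tested the method numerically. Extending the bound to directed networks, where in-degrees and out-degrees order the vertices differently, remains open.

---

[1] D. Garlaschelli and M. I. Loffredo, Phys. Rev. E **78**, 015101(R) (2008).

[2] S. Chatterjee, P. Diaconis and A. Sly, Ann. Appl. Probab. **21**, 1400 (2011); see Theorem 1.5 and Section 2.

[3] A. Rinaldo, S. Petrović and S. E. Fienberg, Ann. Statist. **41**, 1085 (2013).

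[4] V. Karwa and A. Slavković, Ann. Statist. **44**, 87 (2016).

[5] M. Vojnović and Y. Wang, arXiv:2610.34443.

[6] N. Vallarano *et al.*, Sci. Rep. **11**, 15227 (2021).

[7] H. Lyu and S. Mukherjee, arXiv:2407.14942.

[8] D. Straszak and N. K. Vishnoi, arXiv:1711.02036.

[9] L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg and S. Sachdeva, Proc. FOCS (2022).

[10] M. B. Cohen, A. Mądry, D. Tsipras and A. Vladu, arXiv:1704.02310; Z. Allen-Zhu, Y. Li, R. Oliveira and A. Wigderson, arXiv:1704.02315.

[11] U. N. Peled and M. K. Srinivasan, Linear Algebra Appl. **114/115**, 349 (1989).

[12] M. J. Silvapulle, J. R. Stat. Soc. B **43**, 310 (1981); A. Albert and J. A. Anderson, Biometrika **71**, 1 (1984).

[13] S. L. Lauritzen, Rend. Mat. Appl. **28**, 83 (2008); see also Section 1.2 of [2].

[14] D. A. Spielman and S.-H. Teng, Proc. STOC (2004), building on the spanning-tree preconditioners of P. M. Vaidya; J. Sherman, Proc. FOCS (2013).

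[15] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987); for linear systems on kernel graphs, see J. Alman, T. Chu, A. Schild and Z. Song, Proc. FOCS (2020).

[16] M. Ayer, H. D. Brunk, G. M. Ewing, W. T. Reid and E. Silverman, Ann. Math. Statist. **26**, 641 (1955).
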